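# A short proof of the Debussche–Odasso theorem on Markov solutions of the 3D stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Odasso constructed a Markov family of solutions of the 3D Navier–Stokes equations with non-degenerate, state-dependent noise, as the limit of a single Galerkin subsequence. We replace their analysis of Kolmogorov equations by one finite-dimensional coupling. This gives all their conclusions from their premises and removes their restriction on the smoothness of the noise. One of those premises, a quoted bilinear inequality, holds on the torus but fails under no-slip boundary conditions. We also prove the theorem without it, except in a narrow case specified below.

## 1. Results

### Setting

We work in a smooth bounded domain $\mathcal O\subset\mathbb R^3$ with the no-slip condition, or on the torus with mean-zero fields. Let $H$ be the usual space of divergence-free $L^2$ fields and $\mathsf P$ the Leray projection. Put $A=-\mathsf P\Delta$ (called $-A$ in [DO]), $b(x,y)=-\mathsf P((x\cdot\nabla)y)$ and $b(x)=b(x,x)$. Write
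$$|x|_s=|A^sx|,\qquad (x,y)_s=(A^sx,A^sy),\qquad \|G\|_s=\|A^sG\|_{\rm HS}.$$
Let $V=D(A^{1/2})$, let $D=D(A)$ with the norm $|\cdot|_1$, and let $K_R=\{x:|x|_1\le R\}$. The equation is
$$dX=(-AX+b(X)+f)\,dt+\Phi(X)\,dW,\tag{1}$$
where $f\in V$ and $W$ is a cylindrical Wiener process on $H$.

Let $\Pi_m$ project onto the span $H_m$ of the first $m$ eigenvectors of $A$. The Galerkin system is
$$dX=\Pi_m\big[(-AX+b(X)+f)\,dt+\Phi(X)\,dW\big],\qquad X_0=\Pi_mx.\tag{2}$$
Let $U$ be the completion of $H$ for $|\cdot|_{-2}$. Let $\Omega=C([0,\infty);U)$, with canonical process $X$ and filtration $(\mathcal F_t)$. Denote by $\mathbb P^m_x$ the law of (2) on $\Omega$, and by $P^m_t(x,\cdot)$ its marginal at time $t$.

A *martingale solution* of (1) is a law on $\Omega$, carried by $L^\infty_{\rm loc}(H)\cap L^2_{\rm loc}(V)$, such that for each $e\in\bigcup_m H_m$
$$(X_t-X_0,e)-\int_0^t(-AX+b(X)+f,e)\,ds$$
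is a martingale with quadratic variation $\int_0^t|\Phi(X)^*e|^2ds$.

The hypotheses of [DO] are as follows, with bounds holding for all $x\in H$.

* **(H1)** $\Phi:H\to\mathcal L(H)$ is $C^1$, and $\|\Phi(x)\|_{(1+g)/2}\le M$ for some $g>0$.
* **(H2)** $\Phi(x)$ is injective, its range contains $D(A^r)$, and $|\Phi(x)^{-1}h|\le M|h|_r$.
* **(H3)** $\|\Phi'(x)h\|_1\le M|h|_\delta$ for $h\in D(A^\delta)$.

There $1<r<3/2$ and $\delta<3/2$. In addition, [DO, §2] takes as known the inequality

* **(B)** $|b(x,y)|_{1/2}\le c|x|_1|y|_1$.

**Theorem 1.** *Assume (H1), (H2) with any $r\ge0$, and one of the following:*

* *(a) (H3) with $\delta<3/2$, and (B);*
* *(b) (H3) with $\delta<35/24$;*
* *(c) $\Phi$ is locally Lipschitz from $H$ to the Hilbert–Schmidt operators on $H$.*

*Then along one subsequence, independent of $x\in D$, the laws $\mathbb P^m_x$ converge weakly to martingale solutions $\mathbb P_x$ starting at $x$, with these properties.*

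1. *$\mathbb P_x(X_t\in D)=1$ for every $t\ge0$.*
2. *The map $x\mapsto\mathbb P_x$ is measurable. For every $t\ge0$ and Borel $\Gamma\subset\Omega$,*
$$\mathbb P_x(X_{t+\cdot}\in\Gamma\mid\mathcal F_t)=\mathbb P_{X_t}(\Gamma)\quad\text{a.s.}$$
3. *The semigroup $P_t\varphi(x)=\mathbb E_x\varphi(X_t)$ is stochastically continuous: $t\mapsto P_t\varphi(x)$ is continuous on $[0,\infty)$ for $\varphi\in C_b(D)$. It is also strong Feller on $D$.*

**Theorem 2.** *Under the same assumptions, $(P_t)$ is irreducible on $D$ and has a unique invariant probability $\nu$, which is ergodic and strongly mixing. The law $\mathbb P_\nu=\int\mathbb P_x\,\nu(dx)$ is a stationary Markov martingale solution. It is the limit of the stationary Galerkin solutions along the same subsequence.*

**Scope.** Case (a) gives the main theorem of [DO] (Theorem 2.4), together with their Theorem 2.5 and Remark 2.6, from the same premises and without the restriction $r<3/2$.

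Cases (b) and (c) are included because (B), although true on the torus, is false under the no-slip condition for which [DO] quotes it (see the Appendix). These two cases do not use (B). They give the no-slip theorem for $\delta<35/24$, and for every $\delta$ if "$C^1$" in (H1) is taken in the Hilbert–Schmidt norm. Each covers additive noise and all the examples of [DO].

I do not prove the no-slip statement when $35/24\le\delta<3/2$ and (c) fails. The argument of [DO] does not establish it either, since it uses (B) for every $\delta$.

### Earlier proofs

I know of two approaches.

The first is that of Da Prato–Debussche [DD], simplified in [DO] and extended to mildly degenerate additive noise in [ADX]. It adds a Feynman–Kac potential to the Kolmogorov equation, estimates the derivative of the flow, applies a Bismut–Elworthy–Li formula, and removes the potential by Duhamel's formula. It also needs a separate modulus of continuity in time and a priori bounds in norms stronger than that of $D$.

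The second is that of Flandoli–Romito [FR1, FR2]; see also [R]. It has the simplest earlier regularity argument I know. It rests on an almost-sure version of Krylov's selection theorem, well-posedness of a truncated SPDE, weak–strong uniqueness, and again the Bismut–Elworthy–Li formula. These papers treat additive noise on the torus, and their Markov families are not obtained as Galerkin limits.

### What is new

None of those tools is used here. We steer one Galerkin solution $Y$ towards another, $X$, by the drift
$$-\lambda(t)\,Q_{\lambda(t)}(Y-X),\qquad \lambda(t)=\frac{2r+2}{T-t},$$
where $Q_\lambda$ is the spectral projection of $A$ onto $[0,\lambda]$. The squared distance decays like $\lambda^{-2r-2}$. This exactly cancels the factor $\lambda^{2r+2}$ in the Girsanov cost. The result is a total variation bound uniform in $m$ (Lemma 5), and Theorem 1 follows by compactness. The noise is inverted only on modes below $\lambda(t)$, which is why $r$ is unrestricted and (B) can be avoided.

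The ingredients have precedents:

* low-mode feedback with Girsanov's theorem is the asymptotic coupling method [H, BKS];
* a gain that blows up at the final time was used by Wang [W];
* growing spectral cutoffs come from control theory [LR, X];
* reduction to short times by the Markov property is the idea of [FR1, FR2];
* extraction of one subsequence by equicontinuity is from [DD, DO].

## 2. Standard facts

Constants $C$ and $C_R$ never depend on $m$, $\lambda$ or $T$. We may assume $\delta\ge0$ and $g\le1/2$, and we put $a=g/4$. The norm $\|\mu\|_{\rm TV}$ is $\sup_{|\varphi|\le1}\int\varphi\,d\mu$. Lipschitz functions suffice in this supremum, so the norm is lower semicontinuous under weak convergence.

**The operators.** The operator $A^{-s}$ is Hilbert–Schmidt for $s>3/4$, and
$$(b(x,y),y)=0,\qquad |b(x)|\le c|x|_{1/2}^{3/2}|x|_1^{1/2};$$
see [CF]. Moreover,
$$|b(x,y)|_\theta\le c_\theta|x|_1|y|_1\qquad(\theta<1/4).\tag{3}$$
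Indeed, $\|(x\cdot\nabla)y\|_{H^1}\le c|x|_1|y|_1$, the projection $\mathsf P$ is bounded on $H^1$, and $H^1\cap H\subset D(A^\theta)$ for $\theta<1/4$ [FM].

**Energy bounds.** System (2) has locally Lipschitz coefficients. Itô's formula for $|X|^2$ shows that it does not explode, and that $N=1+|X|_{1/2}^2$ satisfies $\mathbb E\int_0^TN\,dt\le|x|^2+CT$.

We recall the argument of [FGT]. By Young's inequality, the drift of $N$ is at most $-|X|_1^2+CN^3$. Itô's formula for the bounded, increasing, concave function $-1/N$ gives
$$\mathbb E\int_0^T|X|_1^2N^{-2}\,dt\le1+C\,\mathbb E\int_0^TN\,dt.$$
Since $|X|_1^{2/3}\le|X|_1^2N^{-2}+N$, we obtain
$$\mathbb E^m_x\int_0^T|X_t|_1^{2/3}\,dt\le C(1+|x|^2+T).\tag{4}$$

**Compactness.** We use the classical Galerkin construction of weak solutions [FG], as [DO] does:

> The laws $\mathbb P^m_x$, for $m\ge1$ and $x$ in a bounded subset of $H$, are tight on $\Omega$. For fixed $x$, every limit point as $m\to\infty$ is a martingale solution starting at $x$.

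This needs only that $\Phi$ be bounded and continuous in the Hilbert–Schmidt norm, which follows from (H1). It does not involve non-degeneracy or the Markov property.

**Change of drift.** Let $Y$ solve (2) on $[0,S]$, starting from $\Pi_my$, with an additional progressively measurable drift $w_t\in H_m$. Suppose $|w_t|_r\le\kappa$ for a constant $\kappa$. For measurable functions $|G|\le1$ and measurable sets $\Gamma$ of paths on $[0,S]$,
$$|\mathbb EG(Y)-\mathbb E^m_yG|\le M\Big(\mathbb E\int_0^S|w_t|_r^2\,dt\Big)^{1/2},\tag{5}$$
$$\mathbb P(Y\in\Gamma)^2\le e^{M^2\kappa^2S}\,\mathbb P^m_y(\Gamma).\tag{6}$$

To see this, put $u=\Phi(Y)^{-1}w$, so that $|u|\le M|w|_r$ and $\Pi_m\Phi(Y)u=w$. Put $Z=\exp(-\int_0^S(u,dW)-\frac12\int_0^S|u|^2dt)$. By Girsanov's theorem and uniqueness for (2), $Y$ has law $\mathbb P^m_y$ under $Z\,d\mathbb P$. Pinsker's inequality gives
$$(\mathbb E|Z-1|)^2\le-2\,\mathbb E\log Z=\mathbb E\int_0^S|u|^2dt,$$
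which proves (5). Cauchy–Schwarz and $\mathbb EZ^{-1}\le e^{M^2\kappa^2S}$ prove (6).

## 3. Estimates for the Galerkin system

Assumptions (a), (b) and (c) enter only through the following inequality.

**Lemma 3.** *There is $\gamma\in[0,1)$ such that, for $x,y\in K_R\cap H_m$ and $\rho=x-y$,*
$$2(b(x)-b(y),\rho)_\gamma+\|\Phi(x)-\Phi(y)\|_\gamma^2\le|\rho|_{\gamma+1/2}^2+C_R|\rho|_\gamma^2.$$

*Proof.* (a) Choose $\gamma\in(1/2,1)$ with $\delta<\gamma+1/2$. By (B), $|b(x)-b(y)|_{\gamma-1/2}\le C_R|\rho|_1$. Together with (H3), this bounds the left side by
$$C_R|\rho|_1|\rho|_{\gamma+1/2}+C_R|\rho|_\delta^2.$$
Now use $|\rho|_\sigma\le\varepsilon|\rho|_{\gamma+1/2}+C_\varepsilon|\rho|_\gamma$, valid for $\sigma<\gamma+1/2$, with $\sigma=1$ and $\sigma=\delta$.

(b) The convex set $K_R$ is compact in $H$, so $\Phi'$ is bounded on it. Hence $\|\Phi'(x)h\|_{-s}\le C_R|h|$ for $x\in K_R$ and any fixed $s>3/4$. Interpolate this bound with (H3), with parameter $6/7$; all the norms involved are weighted $\ell^2$ norms. This gives
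$$\|\Phi'(x)h\|_\gamma\le C_R|h|_{6\delta/7},\qquad\gamma=(6-s)/7.$$
Since $6\delta/7<5/4$, taking $s$ close to $3/4$ gives $\gamma\in(1/2,3/4)$ and $6\delta/7<\gamma+1/2$. Argue as in (a), with (3) in place of (B) and $6\delta/7$ in place of $\delta$.

(c) Take $\gamma=0$. The map $\Phi$ is Lipschitz on the compact set $K_R$, and
$$|(b(x)-b(y),\rho)|=|(b(\rho,\rho),x)|\le\|x\|_{L^\infty}|\rho|\,|\rho|_{1/2}\le C_R|\rho|\,|\rho|_{1/2}.$$
Young's inequality finishes the proof. ∎

For $\lambda\ge0$ put $L_\lambda=A+\lambda Q_\lambda$. Checking on eigenvectors gives $L_\lambda\ge A$ and $L_\lambda\ge\lambda$. Therefore
$$2L_\lambda\ge A+\lambda,\qquad\|A^se^{-tL_\lambda}\|_{\mathcal L(H)}\le Ct^{-s}e^{-\lambda t/2}\quad(0\le s\le1).\tag{7}$$
The next lemma is the usual short-time bound. Theorem 1 needs it only for $\lambda=0$.

**Lemma 4.** *Let $Y$ be a continuous adapted process in $H_m$, let $\tau=\inf\{t:|Y_t|_1\ge R\}$, and put*
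$$I_\lambda(t)=\int_0^te^{-(t-s)L_\lambda}\Pi_m\big[(b(Y_s)+f)\,ds+\Phi(Y_s)\,dW_s\big].$$
*For $T\le1$ and $\ell=\min(T,1/\lambda)$,*
$$\mathbb E\sup_{t\le T\wedge\tau}|I_\lambda(t)|_1\le C_R\,\ell^a.$$

*Proof.* Before $\tau$, (3) gives $|b(Y)+f|_a\le C_R$. By (7), the $ds$ integral is therefore at most $C_R\int_0^Tt^{a-1}e^{-\lambda t/2}dt\le C_R\ell^a$ in norm.

By the factorization formula [DZ1, §5.3], the stochastic integral equals
$$\frac{\sin\pi a}{\pi}\int_0^t(t-s)^{a-1}e^{-(t-s)L_\lambda}\zeta_s\,ds,\qquad \zeta_s=\int_0^s(s-v)^{-a}e^{-(s-v)L_\lambda}\Pi_m\Phi(Y_v)\,dW_v.$$
Fix $p>\max(2,1/a)$. By Hölder's inequality, its norm in $D$ is at most $C(\int_0^T|\zeta_s|_1^pds)^{1/p}$ for all $t\le T$. Finally, Burkholder's inequality, (H1) and (7) give
$$(\mathbb E|\zeta_s|_1^p)^{2/p}\le C\int_0^Tt^{-2a}\,t^{g-1}e^{-\lambda t}\,dt\le C\ell^{2a}.\qquad∎$$

A solution of (2) satisfies $X_t=e^{-tA}\Pi_mx+I_0(t)$. If $x\in K_R$, then $|X|_1$ cannot reach $R+1$ before $|I_0|_1$ reaches $1$. Lemma 4 at level $R+1$ thus gives, for $T,\varepsilon\in(0,1]$,
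$$\mathbb P^m_x\Big(\sup_{t\le T}|X_t-e^{-tA}\Pi_mx|_1\ge\varepsilon\Big)\le C_RT^a/\varepsilon.\tag{8}$$

We come to the main step.

**Lemma 5.** *For $x,y\in K_R$ and $0<T\le\min(t,1)$,*
$$\|P^m_t(x,\cdot)-P^m_t(y,\cdot)\|_{\rm TV}\le C_R\big(T^a+T^{-r-1/2}|x-y|_\gamma\big).\tag{9}$$

*Proof.* The left side is nonincreasing in $t$ by the Markov property, so it suffices to bound it at time $T$. Put $k=2r+2$ and $\lambda(t)=k/(T-t)$, and note that $(\lambda^k)'=\lambda^{k+1}$.

Let $X$ solve (2) from $\Pi_mx$. On $[0,T)$, let $Y$ solve (2) from $\Pi_my$, with the same noise and the additional drift
$$w_t=-\mathbf 1_{t<\tau}\,\lambda(t)Q_{\lambda(t)}\rho_t,\qquad\rho=Y-X.$$
Here $\tau$ is the first time that $|X|_1$ or $|Y|_1$ reaches $R+1$. Thus we solve a locally Lipschitz system up to $\tau$ and continue with (2) afterwards. The drift $w$ is bounded on $[0,S]$ for each $S<T$.

Before $\tau$,
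$$d\rho=-L_{\lambda(t)}\rho\,dt+\Pi_m\big[(b(Y)-b(X))\,dt+(\Phi(Y)-\Phi(X))\,dW\big].$$
By Itô's formula, (7) and Lemma 3, the drift of $|\rho|_\gamma^2$ is at most $(C_R-\lambda(t))|\rho|_\gamma^2$. So $e^{-C_Rt}\lambda(t)^k|\rho_t|_\gamma^2$, stopped at $\tau$, is a nonnegative local supermartingale. Hence
$$\lambda(t)^k\,\mathbb E\big[\mathbf 1_{t<\tau}|\rho_t|_\gamma^2\big]\le C_RT^{-k}|x-y|_\gamma^2\qquad(t<T).\tag{10}$$
Since $|\lambda Q_\lambda\rho|_r^2\le\lambda^k|\rho|^2\le C\lambda^k|\rho|_\gamma^2$, integration of (10) gives
$$\eta:=M\Big(\mathbb E\int_0^T|w_t|_r^2\,dt\Big)^{1/2}\le C_RT^{-r-1/2}|x-y|_\gamma.$$

Fix $S<T$. By (8) with $\varepsilon=1$, an uncontrolled solution starting in $K_R$ reaches norm $R+1$ by time $S$ with probability at most $C_RT^a$. By (5), the same holds for $Y$ up to an error $\eta$. Thus
$$\mathbb P(\tau\le S)\le2C_RT^a+\eta.$$
Let $\varphi$ be Lipschitz on $(H_m,|\cdot|_\gamma)$ with $|\varphi|\le1$. Using (5) again,
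$$|P^m_S\varphi(x)-P^m_S\varphi(y)|\le\eta+2\,\mathbb P(\tau\le S)+\operatorname{Lip}(\varphi)\,\mathbb E\big[\mathbf 1_{S<\tau}|\rho_S|_\gamma\big].$$
Let $S\uparrow T$. The last term tends to zero by (10). The left side tends to its value at $T$, because solutions of (2) have continuous paths. Taking the supremum over $\varphi$ proves (9). ∎

Lemma 5 turns the time-averaged bound (4) into a bound at each fixed time.

**Lemma 6.** *Let $\beta=\min(a/2,1-\gamma)$. For $x\in K_R$, $0<T\le\min(t,1)$ and $0<s\le1$,*
$$\|P^m_{t+s}(x,\cdot)-P^m_t(x,\cdot)\|_{\rm TV}\le C_R\big(T^a+T^{-r-1/2}s^\beta\big).\tag{11}$$
*Moreover, for every $x\in D$ and $t\ge0$,*
$$\lim_{n\to\infty}\ \sup_m\ \mathbb P^m_x(X_t\notin K_n)=0.\tag{12}$$

*Proof.* By the Markov property, the left side of (11) is at most
$$\mathbb E^m_x\|P^m_t(X_s,\cdot)-P^m_t(\Pi_mx,\cdot)\|_{\rm TV}.$$
Apply (8) on $[0,s]$ with $\varepsilon=s^{a/2}$, and note that $|(e^{-sA}-1)\Pi_mx|_\gamma\le Rs^{1-\gamma}$. Outside an event of probability at most $C_Rs^{a/2}$, we get $X_s\in K_{R+1}$ and $|X_s-\Pi_mx|_\gamma\le C_Rs^\beta$. Now (9) gives (11).

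Claim (12) is trivial for $t=0$. For $t>0$, average (11) over $s\in(0,h)$, where $h\le1$, and use (4):
$$\mathbb P^m_x(X_t\notin K_n)\le C_R\big(T^a+T^{-r-1/2}h^\beta\big)+\frac{C(1+|x|^2+t)}{h\,n^{2/3}}.$$
Choose $T$ small, then $h$ small, then $n$ large. ∎

## 4. Proof of Theorem 1

Since $\gamma<1$, each $K_R$ is compact for $|\cdot|_\gamma$. It is therefore compact in $U$, and the two topologies agree on it. It follows also that the Borel sets of $D$ are the Borel sets of $U$ contained in $D$.

**One subsequence.** By tightness and a diagonal argument, choose a subsequence along which $\mathbb P^m_x$ converges for all $x$ in a countable dense subset of $D$. From now on $m$ runs through this subsequence.

Call $G=\varphi(X_{t_1},\dots,X_{t_j})$ a *test function* if $0<t_1<\dots<t_j$, $\varphi\in C_b(U^j)$ and $|\varphi|\le1$. Since paths are continuous, test functions generate the Borel $\sigma$-field of $\Omega$ and determine laws on it.

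Put $v_m(x)=\mathbb E^m_xG$. By the Markov property, $v_m=P^m_{t_1}\psi_m$ for some $|\psi_m|\le1$. By (9), the $v_m$ are equicontinuous on the compact space $(K_R,|\cdot|_\gamma)$. They converge on a dense subset of it, so they converge uniformly on it.

Thus, for every $x\in D$, the tight sequence $\mathbb P^m_x$ has only one limit point. It converges to a martingale solution $\mathbb P_x$. The function $v(x)=\mathbb E_xG=\lim v_m(x)$ is continuous on each $K_R$. By the monotone class theorem, $x\mapsto\mathbb P_x$ is measurable.

**Properties 1 and 2.** Suppose that laws $\mathbb Q_m$ converge weakly to $\mathbb Q$ on $\Omega$, and that
$$\varepsilon_R:=\sup_m\mathbb Q_m(X_t\notin K_R)\to0\quad\text{as }R\to\infty.$$
Since $K_R$ is closed in $U$, we have $\mathbb Q(X_t\notin K_R)\le\varepsilon_R$. In particular $\mathbb Q(X_t\in D)=1$. Moreover, for continuous $F:\Omega\to[-1,1]$,
$$\int F\,v_m(X_t)\,d\mathbb Q_m\longrightarrow\int F\,v(X_t)\,d\mathbb Q.\tag{13}$$
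Indeed, by Tietze's theorem $v|_{K_R}$ has a continuous extension $\tilde v:U\to[-1,1]$. With $\tilde v$ on both sides, (13) is weak convergence. The two replacements cost at most $\sup_{K_R}|v_m-v|+4\varepsilon_R$. Let $m\to\infty$ and then $R\to\infty$.

By (12), this applies to $\mathbb Q_m=\mathbb P^m_x$, which proves property 1. If $F$ is also $\mathcal F_t$-measurable, the Markov property of (2) reads
$$\mathbb E^m_x[F\,G(X_{t+\cdot})]=\mathbb E^m_x[F\,v_m(X_t)].$$
By (13), its limit is $\mathbb E_x[F\,G(X_{t+\cdot})]=\mathbb E_x[F\,\mathbb E_{X_t}G]$. The monotone class theorem gives property 2.

**Property 3.** By lower semicontinuity, (9) and (11) hold for $P_t$. The first gives the strong Feller property. The second gives continuity in $t>0$, even in total variation.

For $t\to0$, note that $\{|X_t-e^{-tA}x|_1>2\varepsilon\}$ is open in $\Omega$, with the convention $|\cdot|_1=\infty$ off $D$. Since $\Pi_mx\to x$ in $D$, (8) bounds its $\mathbb P_x$-probability by $C_Rt^a/\varepsilon$. As $e^{-tA}x\to x$ in $D$, we conclude that $X_t\to x$ in $D$ in probability. ∎

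## 5. Proof of Theorem 2

**Irreducibility.** Fix $x\in D$, $z\in\bigcup_mH_m$, $\varepsilon\in(0,1)$ and $T\in(0,1]$. Put $R=|z|_1+|x-z|_1+1$. For $m$ with $z\in H_m$, let $Y$ solve (2) with the additional drift
$$w_t=\mathbf 1_{t<\tau}\big(Az-\lambda Q_\lambda(Y_t-z)\big),\qquad\tau=\inf\{t:|Y_t|_1\ge R\},$$
where $\lambda$ is now a constant. For $t\le\tau$,
$$Y_t=z+e^{-tL_\lambda}\Pi_m(x-z)+I_\lambda(t).$$
By Lemma 4 we can fix $\lambda$, independently of $m$, such that $e^{-\lambda T}|x-z|_1\le\varepsilon$ and
$$\mathbb P\Big(\sup_{t\le T\wedge\tau}|I_\lambda(t)|_1\le\varepsilon\Big)\ge\tfrac12.$$
On this event, $\tau>T$ and $|Y_T-z|_1\le2\varepsilon$. Also $|w_t|_r\le\kappa:=|z|_{1+r}+C\lambda^{1+r}R$. By (6),
$$\mathbb P^m_x(|X_T-z|_1\le2\varepsilon)\ge\tfrac14e^{-M^2\kappa^2}.$$
This event is closed in $\Omega$, so the bound holds for $\mathbb P_x$ too. Hence $P_T(x,\cdot)$ charges every nonempty open subset of $D$. The semigroup property extends this to all $T>0$.

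**The invariant measure.** By the energy bound and the Krylov–Bogolyubov argument, (2) has an invariant probability $\nu_m$. Invariance and (4) give
$$\int\min\big(n,|x|_1^{2/3}\big)\,d\nu_m\le\int\min\Big(n,\frac{C(1+|x|^2+T)}T\Big)\,d\nu_m.$$
Letting $T\to\infty$ and then $n\to\infty$ yields $\nu_m(K_R^c)\le CR^{-2/3}$. So the stationary laws $\mathbb Q_m=\int\mathbb P^m_x\,\nu_m(dx)$ are tight.

Let $\mathbb Q$ be a limit point, and $\nu$ its marginal at time $0$. The argument for (13), with $t=0$ and $F=1$, shows that $\nu(D)=1$ and $\mathbb Q=\int\mathbb P_x\,\nu(dx)$. Thus $\mathbb Q$ is a Markov martingale solution. It is stationary as a limit of stationary laws, so $\nu$ is invariant.

We now apply the Doob–Khasminskii theorem [DZ2, Proposition 4.1.1 and Theorem 4.2.1]. It says that an invariant probability $\nu$ of a stochastically continuous, strong Feller, irreducible semigroup is unique, and that $P_t(x,\Gamma)\to\nu(\Gamma)$ for all $x$ and all Borel $\Gamma$. In particular, $\nu$ is strongly mixing and ergodic. Uniqueness of $\nu$ shows that $(\mathbb Q_m)$ has only one limit point, so it converges to $\mathbb P_\nu$. ∎

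## Appendix. Inequality (B) fails under the no-slip condition

This is not used in the proofs. Take a nonzero divergence-free field $u\in C_c^\infty(\mathcal O)^3$ with $u_3=0$. Write $b(u)=-(u\cdot\nabla)u-\nabla p$, with $p$ smooth up to the boundary.

Suppose $b(u)\in V$. Then $\nabla p=0$ on $\partial\mathcal O$, so $p$ is constant on each boundary component. The harmonic polynomial $q=\xi_1^2+\xi_2^2-2\xi_3^2$ has zero flux through each component. Hence $\int_{\mathcal O}\nabla p\cdot\nabla q=\int_{\partial\mathcal O}p\,\partial_nq=0$. Since $b(u)\in H$ is orthogonal to gradients,
$$0=\int_{\mathcal O}b(u)\cdot\nabla q=\sum_{i,j}\int_{\mathcal O}u_iu_j\,\partial_i\partial_jq=2\int_{\mathcal O}|u|^2,$$
a contradiction.
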